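\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\CH}{\mathbb{C}\mathrm{H}}
\newcommand{\K}{K\"{a}hler}
\newcommand{\de}{\partial}
\newcommand{\deb}{\bar\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title[Local-to-global rigidity of holomorphic isometries]{Local-to-global rigidity of holomorphic isometries into complete K\"{a}hler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be any complete real analytic \K\ manifold. We prove that a germ of complex submanifold of $S$ is a piece of a complete submanifold whenever its induced metric is \K-Einstein, has constant scalar curvature, is extremal or is a \K-Ricci soliton. Hulin had proved this for \K-Einstein submanifolds of projective space. It follows that an Einstein germ with positive constant closes up to a compact Fano manifold, and that gradient solitons induced by $S$ are trivial if $S$ has no entire curves. We also prove that two complete real analytic \K\ manifolds which are relatives share a complete subvariety. The same method shows that a strongly pseudoconvex domain with its Cheng--Yau metric is not relative to the product of a flat space and a flag manifold. Neither homogeneity nor algebraicity of $S$ is needed.
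\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A {\em holomorphic isometry} $\varphi:(M,g)\to(S,g_S)$ between \K\ manifolds is a holomorphic map with $\varphi^*g_S=g$; one then says that $g$ is {\em induced} by $S$. Since the work of Calabi \cite{Cal}, much of the theory has been driven by two questions. Which canonical metrics are induced by a given $S$? And when are two \K\ manifolds {\em relatives} \cite{DL}, that is, when do they induce the same metric on some manifold of positive dimension? Both questions are local: $M$ may be an arbitrarily small ball.

Umehara \cite{Um} showed that a \K-Einstein (KE) submanifold of $\C^N$ or of the complex hyperbolic space $\CH^N$ is totally geodesic. In projective space there are more examples, and the basic result is the following one, which turns the local problem into a global one.

\vskip 0.3cm
\noindent
{\bf Theorem A} (Hulin \cite[Proposition 4.5]{Hul})
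{\em Every germ of KE submanifold of $\CP^N$ extends to a complete immersed KE submanifold.}
\vskip 0.3cm

For recent uses of Theorem A see \cite{Lee,Sal}. For other homogeneous targets, and for \K-Ricci solitons (KRS), one has the next theorem. It was proved by Loi and Mossa for a large class of flag manifolds, and by Loi, Mossa and Zuddas in general.

\vskip 0.3cm
\noindent
{\bf Theorem B} (\cite[Theorems 1.1 and 1.2]{LM}, \cite[Corollary 1 and Theorem 1.2]{LMZ})
{\em Let $\mathcal E$ be a flat space, $\mathcal C$ a flag manifold and $\Omega$ a homogeneous bounded domain, all with homogeneous \K\ metrics. Every KRS induced by $\mathcal C\times\Omega$ is KE. None of $\mathcal E$, $\mathcal C$, $\Omega$ is relative to the product of the other two.}
\vskip 0.3cm

These theorems concern targets with an explicit potential, and Theorem B rests on transcendence properties of Nash algebraic functions. The results we know of for nonhomogeneous targets likewise assume an algebraic potential or an immersion into a space form, possibly of infinite dimension (see e.g.\ \cite{CHW,CH,DL}). Nothing of this kind is available for a metric obtained by solving a general Monge--Amp\`ere equation. In this paper we show that, for both questions, the passage from local to global requires no structure on the target beyond completeness and real analyticity.

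Manifolds are connected and finite dimensional. We write $\omega=i\de\deb\Phi$ for the \K\ form, $\rho=-i\de\deb\log\det(g_{j\bar k})$ for the Ricci form and $s=g^{j\bar k}\rho_{j\bar k}$ for the scalar curvature. The space $\CH^N$ is the unit ball with potential $-\log(1-|x|^2)$.

\vskip 0.3cm
{\bf Definition.}
{\em A \K\ metric $g$ is called {\em canonical} if there is a holomorphic vector field $Z$ for which one of the following conditions holds.
\begin{itemize}
\item[(E)] $Z$ is the $(1,0)$-gradient of $s$, i.e.\ $g$ is extremal;
\item[(S)] $\rho=\lambda\omega+L_X\omega$, where $X=Z+\bar Z$ and $\lambda\in\R$, i.e.\ $(g,X)$ is a KRS.
\end{itemize}}
\vskip 0.3cm

For $Z=0$ one gets, respectively, the metrics of constant scalar curvature and the KE metrics. The field $X$ is not required to be a gradient. Our main result is the following.

\begin{theor}\label{main1}
Let $S$ be a complete real analytic \K\ manifold and let $\varphi:(M,g)\to S$ be a holomorphic isometry, with $g$ canonical. Then there exist a complete \K\ manifold $(\hat M,\hat g)$, with $\dim\hat M=\dim M$, and holomorphic isometries $\iota:M\to\hat M$ and $\pi:\hat M\to S$ such that $\varphi=\pi\circ\iota$. The field $Z$ extends to $\hat M$, and $\hat g$ satisfies the same equation as $g$.
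\end{theor}

If $\varphi$ is injective then so is $\iota$, and $M$ is an open subset of $\hat M$. There is no condition on the codimension or on the curvature of $S$. The theorem applies to all homogeneous \K\ manifolds, to all complete KE manifolds and to all complete Bergman metrics. It allows one to apply global theorems to germs, as in the next two corollaries.

\begin{cor}\label{cor1}
Let $S$ be a complete real analytic \K\ manifold. An $n$-dimensional germ of KE submanifold of $S$ with Einstein constant $\lambda>0$ is a piece of a compact immersed Fano manifold. In particular $S$ contains rational curves. If $[\omega_S]/2\pi$ is integral, then $\lambda$ is rational and $\lambda\le n+1$.
\end{cor}

\begin{cor}\label{cor2}
Let $S$ be a complete real analytic \K\ manifold admitting no nonconstant holomorphic map $\C\to S$. Then every gradient KRS induced by $S$ is KE, with $\lambda\leq 0$. If $S$ is a bounded domain, then $\lambda<0$.
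\end{cor}

So the triviality of gradient solitons in homogeneous bounded domains holds in fact for every complete real analytic \K\ metric on every bounded domain. This includes the complete KE metric of an arbitrary bounded pseudoconvex domain \cite{CY,MY}.

\begin{remark}\rm
Theorem \ref{main1} fails for infinite dimensional targets. The map $z\mapsto(z^k/k)_{k\ge1}$ from the unit disc to $\ell^2$ induces $\omega=i\,dz\wedge d\bar z/(1-|z|^2)$, which satisfies (S) with $\lambda=0$ and $Z=-\frac12z\,\de/\de z$. Its curvature blows up at finite distance.
\end{remark}

\begin{remark}\rm
The word ``gradient'' cannot be removed from Corollary \ref{cor2}, even for $M=S$. The flat upper half-plane has a unique instantaneously complete Ricci flow $g(t)$, $t>0$ (see \cite{GT,Top}). By uniqueness $g(t)=t\,\delta^*_{1/\sqrt t}\,g(1)$, where $\delta_c(z)=cz$, so $g(1)$ is a complete KRS. If it were KE, all the $g(t)$ would be multiples of $g(1)$, and so would be the incomplete initial metric.
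\end{remark}

The corresponding statement for relatives allows singularities.

\begin{theor}\label{main2}
Let $S_1$ and $S_2$ be complete real analytic \K\ manifolds. If they are relatives, then they share a complete subvariety. Namely, there exist a connected normal complex space $W$ of positive dimension and a holomorphic map $(\pi_1,\pi_2):W\to S_1\times S_2$ with discrete fibres, such that $\pi_1^*g_{S_1}=\pi_2^*g_{S_2}$ on the regular part of $W$, and every path $[0,1)\to W$ whose image in $S_1\times S_2$ has finite length converges in $W$.
\end{theor}

A common submanifold, or a KE submanifold, of a Stein manifold can therefore be followed to infinity, where the metric may be much better understood than in the interior. We carry this out in two cases.

\begin{theor}\label{main3}
Let $S$ and $S_\infty$ be one of the following pairs.
\begin{itemize}
\item[(a)] $S\subset\C^N$ is a bounded strongly pseudoconvex domain with $C^2$ boundary, endowed with its Cheng--Yau metric (the complete \K\ metric with $\rho=-(N+1)\omega$), and $S_\infty=\CH^N$.
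\item[(b)] $S$ is an $N$-dimensional Stein manifold with a complete Ricci-flat \K\ metric whose curvature tends to zero at infinity, and $S_\infty=\C^N$.
\end{itemize}
Then:
\begin{itemize}
\item[(i)] a homogeneous \K\ manifold which is relative to $S$ is relative to $S_\infty$;
\item[(ii)] a KE metric induced by $S$ on an $n$-dimensional manifold has Einstein constant $-(n+1)$ in case (a) and $0$ in case (b).
\end{itemize}
\end{theor}

Case (b) includes the Taub--NUT and Stenzel metrics. The Stein condition is needed, since the Eguchi--Hanson space contains a round $\CP^1$. Part (i) and Theorem B give at once:

\begin{cor}\label{cor3}
A strongly pseudoconvex domain with its Cheng--Yau metric, as in (a), is not relative to any product $\mathcal E\times\mathcal C$. A Ricci-flat manifold as in (b) is not relative to any product $\mathcal C\times\Omega$.
\end{cor}

We do not classify the complete manifolds produced by Theorem \ref{main1}. In particular we do not settle the conjecture that compact KE submanifolds of $\CP^N$ are homogeneous, which is known in dimension at most three \cite{CL,Lee}.

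The proof of Theorem \ref{main1} has two ingredients. First, the field $Z$ is a holomorphic function of the tangent plane (Lemma \ref{lemfield}). In projective space Killing fields are controlled by Calabi's rigidity theorem (see \cite{Sal}), and this lemma takes its place. Equations (E) and (S) then say that a fixed function on a jet space, strictly plurisubharmonic in the top order derivatives, is pluriharmonic along $M$. Second, one real equation of this type forces all the top order derivatives to be holomorphic functions of the lower ones, on a ball of uniform size (Theorem \ref{thgraph}). The submanifold is then continued by solving ordinary differential equations.

The passage from a Hermitian identity to a linear relation in Hilbert space goes back to Calabi \cite{Cal} and D'Angelo \cite{DA}. The polarization argument behind Theorem \ref{main2} is that of Diederich and Forn\ae ss \cite{DF} for complex varieties inside real analytic sets.

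Section \ref{secnull} contains Theorem \ref{thgraph} and the other facts we need on real analytic functions. The geometric statements are proved in Section \ref{proofs}.

\section{A technical result on null sets of real analytic functions}\label{secnull}

Let $B\subset\C^d$ be a ball or a polydisc. We say that a real analytic function $\Theta:B\to\R$ is {\em polarized on $B$} if it is the restriction to the diagonal of a function $\Theta(u,\bar v)$ on $B\times B$, holomorphic in $u$ and antiholomorphic in $v$. Every real analytic function is polarized near each point. We shall often use the {\em polarization principle}: a function or tensor on a connected neighbourhood of the diagonal, holomorphic in the first variable and antiholomorphic in the second, is zero if it vanishes on the diagonal.

A subset $A\subset B$ is called {\em null} for $\Theta$ if
\begin{equation}\label{eqnull}
\Theta(u,\bar v)-\Theta(u,\bar v')-\Theta(u',\bar v)+\Theta(u',\bar v')=0\qquad\text{for all } u,u',v,v'\in A.
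\end{equation}
The {\em hull} $\tilde A$ of $A$ is the common zero set of the holomorphic functions on $B$ which vanish on $A$. It is a closed analytic subset of $B$.

\begin{lem}\label{lemnull}
Let $\Theta$ be polarized on $B$.
\begin{itemize}
\item[(i)] Let $F:V\to B$ be a holomorphic map from a connected complex manifold. Then $F(V)$ is null if and only if $\Theta\circ F$ is pluriharmonic.
\item[(ii)] The hull of a null set is null.
\item[(iii)] Let $\Theta_k$ be polarized on $B$ and converge to $\Theta$ uniformly on $B\times B$, and let $u_0\in B$. Assume that, for each $k$, $u_0$ is a nonisolated point of a null set for $\Theta_k$. Then $u_0$ is a nonisolated point of an analytic null set for $\Theta$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By polarization, $\Theta\circ F$ is pluriharmonic if and only if $\de_p\deb_q\,\Theta(F(p),\ov{F(q)})$ vanishes on $V\times V$. As $V$ is connected, this is equivalent to \eqref{eqnull} on $F(V)$.

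(ii) The left hand side of \eqref{eqnull} is holomorphic or antiholomorphic in each of its four variables. So one can replace $A$ by $\tilde A$ in one variable at a time.

(iii) By (ii) we may take the given null sets $A_k$ closed and analytic in $B$. Fix a closed ball $B'\subset B$ centred at $u_0$, and let $C_k$ be the connected component of $u_0$ in $A_k\cap B'$. Then $C_k$ meets $\de B'$. Otherwise it would be contained in a compact, relatively open subset of $A_k$. This would be a compact analytic subset of $B$, hence finite, and $u_0$ would be isolated. A subsequence of $C_k$ converges in the Hausdorff distance to a connected compact set $C$, which contains $u_0$, meets $\de B'$ and is null for $\Theta$. The hull of $C$ has the required property.
\end{proof}

We denote by $\Delta_r$ the polydisc of radius $r$ centred at the origin of $\C^a\times\C^b$, and we write $u=(x,y)$. The point of the next theorem is that $\varepsilon$ and $\delta$ do not depend on the set $A$, which may be arbitrarily small.

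\begin{theor}\label{thgraph}
Given $a,b$ and $r,C,c>0$, there exist $0<\varepsilon\le\delta<r$ with the following property. Let $\Theta$ be polarized on $\Delta_{2r}$ and satisfy
\begin{equation}\label{eqbounds}
|\Theta(u,\bar v)|\le C,\qquad \sum_{j,k}\frac{\de^2\Theta}{\de y_j\de\bar y_k}(0)\,\eta_j\bar\eta_k\ge c|\eta|^2\quad(\eta\in\C^b).
\end{equation}
Let $A\subset\Delta_r$ be a null set containing $0$. Then there is a holomorphic map $\Psi:\{|x|<\varepsilon\}\to\{|y|\le\delta\}$ such that $y=\Psi(x)$ for all $(x,y)\in A$ with $|x|<\varepsilon$ and $|y|\le\delta$.
\end{theor}

\begin{proof}
Write $\Theta(u,\bar v)=\sum\theta_{\alpha\beta}u^\alpha\bar v^\beta$. By the Cauchy estimates, $|\theta_{\alpha\beta}|\,r^{|\alpha|+|\beta|}\le C\,2^{-|\alpha|-|\beta|}$. Hence, on the space $\ell^2$ of sequences indexed by the nonzero multi-indices, the Hermitian form
$$
\mathcal H(\xi,\xi^*)=\sum_{\alpha,\beta\ne0}\theta_{\alpha\beta}\,r^{|\alpha|+|\beta|}\,\xi_\alpha\ov{\xi^*_\beta}
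$$
has norm at most $C_1=(4/3)^{a+b}C$. Consider the holomorphic map
$$
m:\Delta_r\to\ell^2,\qquad m(u)=\big((u/r)^\alpha\big)_{\alpha\ne0}.
$$
Equation \eqref{eqnull} with $u'=v'=0$ says that $\mathcal H(m(u),m(v))=0$ for $u,v\in A$. Thus $\mathcal H$ vanishes identically on the linear span $E$ of $m(A)$.

Split $\xi=(\xi',\xi'')$, where $\xi'\in\C^b$ consists of the entries corresponding to the monomials $y_1,\dots,y_b$. For $\xi\in E$ we have
$$
0=\mathcal H(\xi,\xi)\ge c\,r^2|\xi'|^2-2C_1|\xi'|\,\|\xi''\|-C_1\|\xi''\|^2 .
$$
Therefore $|\xi'|\le C_2\|\xi''\|$ on $E$, where $C_2$ depends only on $C_1$ and $cr^2$. It follows that on $E$ the component $\xi'$ is a linear function $T$ of $\xi''$, of norm at most $C_2$. Extend $T$ by continuity to the closure of its domain, and by zero on the orthogonal complement. Since $m=(m',m'')$ with $m'(x,y)=y/r$, we obtain
\begin{equation}\label{eqfixed}
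y=r\,Tm''(x,y)\qquad\text{for all }(x,y)\in A .
\end{equation}

The map $m''$ is independent of $\Theta$ and $A$, and it satisfies $m''(0)=0$ and $\de_ym''(0)=0$. Choose $\delta<r$ such that $rC_2\|\de_ym''\|\le\frac12$ for $|x|,|y|\le\delta$. Then choose $\varepsilon\le\delta$ such that $rC_2\|m''(x,0)\|\le\frac\delta2$ for $|x|<\varepsilon$. For such $x$ the map $y\mapsto r\,Tm''(x,y)$ is a contraction of $\{|y|\le\delta\}$ into itself. Its unique fixed point $\Psi(x)$ is the uniform limit of the iterates of $0$, so it is holomorphic in $x$. The conclusion follows from \eqref{eqfixed}.
\end{proof}

We apply this to jets. Fix $n<N$ and $l\ge1$. For a germ of holomorphic map $f$ from $\C^n$ to $\C^{N-n}$, set $j^lf(z)=\big(z,(\de^\alpha f(z))_{|\alpha|\le l}\big)$. This is a point of a vector space $J^l$. We split it as $(x,y)$, where $x=j^{l-1}f(z)$ and $y$ consists of the derivatives of order exactly $l$.

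\begin{lem}\label{lemradius}
Given $n,N,l$ and $r,C,c>0$, there is $r'>0$ with the following property. Let $f$ be a holomorphic germ at $z_0$, put $u_0=j^lf(z_0)$ and assume $|u_0|\le C$. Let $\Theta(u_0+\cdot\,)$ be polarized on $\Delta_{2r}\subset J^l$ and satisfy \eqref{eqbounds}. If $\Theta\circ j^lf$ is pluriharmonic, then $f$ extends holomorphically to $\{|z-z_0|<r'\}$, and there $j^lf$ takes values in $u_0+\Delta_r$.
\end{lem}

\begin{proof}
Write $j^lf(z)=(x(z),y(z))$ and $u_0=(x_0,y_0)$. By Lemma \ref{lemnull}(i) and Theorem \ref{thgraph},
\begin{equation}\label{eqtop}
y(z)=y_0+\Psi(x(z)-x_0)
\end{equation}
near $z_0$. Each $\de x/\de z_j$ is a fixed affine function of $(x,y)$. So $\de x/\de z_j=b_j(x)$, where the $b_j$ are holomorphic on $\{|x-x_0|<\varepsilon\}$ and bounded in terms of the given constants. For $e\in\C^n$ consider the problem
$$
\frac{d\mathbf x}{dt}=\sum_j e_j\,b_j(\mathbf x),\qquad \mathbf x(0)=x_0 .
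$$
There is $r'>0$, depending only on the given constants, such that for $|e|<r'$ the solution exists for $0\le t\le1$ and remains in $\{|x-x_0|<\varepsilon\}$. Its value at $t=1$ is holomorphic in $e$ and equals $x(z_0+e)$ for small $e$. Thus $x$, and in particular $f$, extends to $\{|z-z_0|<r'\}$. The relations $x=j^{l-1}f$ and \eqref{eqtop} persist by the identity theorem, which gives the last assertion.
\end{proof}

\section{The proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3}}\label{proofs}

Let $N=\dim S$, let $n<N$, and let $(z,\zeta)\in\C^n\times\C^{N-n}$ be local coordinates on $S$. We describe $n$-dimensional submanifolds as graphs $\zeta=f(z)$, and we denote by $P=(P_j)$ and $Q=(Q_{jk})$ the jet variables standing for the first and second derivatives of $f$. We regard $P_j$ and $Q_{jk}$ as vectors in the span of the $\de/\de\zeta_a$. A $1$-jet determines the plane spanned by the vectors $t_j=\de/\de z_j+P_j$, so $1$-jets are local coordinates on the Grassmann bundle $\mathrm{Gr}_n(TS)$. Let $\langle\cdot,\cdot\rangle$ be the Hermitian product of $S$, and put
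$$
G_{j\bar k}=\langle t_j,t_k\rangle,\qquad \Lambda=\log\det(G_{j\bar k}),\qquad \Sigma=-G^{j\bar k}D_j\ov{D_k}\Lambda ,
$$
where $D_j=\de_{z_j}+P_j\cdot\de_\zeta+\sum_kQ_{jk}\cdot\de_{P_k}$ is the total derivative. Then $\Lambda$ is a real analytic function of the $1$-jet and $\Sigma$ is a real analytic function of the $2$-jet. The metric induced on the graph of $f$ has
$$
\rho=-i\de\deb(\Lambda\circ j^1f),\qquad s=\Sigma\circ j^2f .
$$

\begin{lem}\label{lemlevi}
The Levi form of $\Lambda$ in the variables $P$ is positive definite. For a fixed $1$-jet, $-\Sigma$ is the sum of a positive definite Hermitian form in $Q$ and a real affine function of $Q$.
\end{lem}

\begin{proof}
Let $\perp$ denote the component orthogonal to $t_1,\dots,t_n$. It is injective on the span of the $\de/\de\zeta_a$. Along the line $P+\tau\eta$, at $\tau=0$,
$$
\de_\tau\de_{\bar\tau}\Lambda=\operatorname{tr}\big(G^{-1}\de_\tau\de_{\bar\tau}G-G^{-1}\de_\tau G\,G^{-1}\de_{\bar\tau}G\big)=G^{j\bar k}\langle\eta_j^\perp,\eta_k^\perp\rangle ,
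$$
which is positive for $\eta\neq0$. Since $D_j$ is affine in $Q$, the part of $-\Sigma$ of second degree in $(Q,\bar Q)$ is $G^{j\bar k}G^{l\bar m}\langle Q_{jl}^\perp,Q_{km}^\perp\rangle$.
\end{proof}

We now eliminate the unknown vector field from (E) and (S). Let $B\subset S$ be a coordinate ball on which a \K\ potential $\Phi$ is polarized. Let $\pi:V\to B$ be a holomorphic immersion of a connected $n$-dimensional manifold. We write $T_p=d\pi(T_pV)$, and $\Phi(p,\bar q)$ for $\Phi(\pi(p),\ov{\pi(q)})$. Fix $q\in V$. For an $n$-plane $T\subset T_xB$, consider the sesquilinear pairing
$$
\gamma_{T,q}:T\times T_qV\to\C,\qquad \gamma_{T,q}(v,w)=\de_v\deb_w\,\Phi(x,\ov{\pi(q)}).
$$
Let $\mathcal U_q\subset\mathrm{Gr}_n(TB)$ be the open set of planes $T$ for which it is nondegenerate.

\begin{lem}\label{lemfield}
Assume that the metric induced on $V$ is canonical, with field $Z$. Then there is a holomorphic map $\Xi$ on $\mathcal U_q$, with $\Xi(T)\in T$, such that
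$$
d\pi(Z_p)=\Xi(T_p)\qquad\text{for all }p\in V\text{ with }T_p\in\mathcal U_q .
$$
In case {\rm(E)} there is also a holomorphic function $\Upsilon$ on $\mathcal U_q$ such that, for the same points $p$, one has $s(p)=(Z\Phi)(p)+\Upsilon(T_p)$.
\end{lem}

\begin{proof}
It suffices to write the covector $\gamma_{T_p,q}(d\pi(Z_p),\cdot)=\deb_q\big(Z_p\Phi(p,\bar q)\big)$ as a holomorphic function of $T_p\in\mathcal U_q$. The map $\Xi$ is then obtained by inverting $\gamma_{T,q}$.

In case (E) we have $\deb(Z\Phi)=\deb s$, so $H=s-Z\Phi$ is holomorphic on $V$. Since $s$ is real, $Z\Phi+H=\bar Z\Phi+\bar H$. By polarization,
\begin{equation}\label{eqE}
Z_p\Phi(p,\bar q)+H(p)=\bar Z_q\Phi(p,\bar q)+\ov{H(q)}
\end{equation}
for all $(p,q)\in V\times V$. Apply $\deb_q$ and then fix $q$. The term $H(p)$ disappears, and the right hand side becomes a holomorphic function on $B$ evaluated at $\pi(p)$. This gives $\Xi$. Then \eqref{eqE} expresses $H(p)$ as a holomorphic function $\Upsilon$ of $T_p$.

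In case (S) we have $L_X\omega=i\de\deb(X\Phi)$, because $Z$ is holomorphic. Let $\gamma(p,\bar q)$ be the matrix of $\de_p\deb_q\Phi(p,\bar q)$ in local coordinates. The set $\{\det\gamma\ne0\}\subset V\times V$ contains the diagonal. It is connected, being the complement of a proper analytic subset of $V\times\bar V$. So polarization of (S) gives, on this set,
$$
\de_p\deb_q\Big(\log\det\gamma(p,\bar q)+\lambda\Phi(p,\bar q)+Z_p\Phi(p,\bar q)+\bar Z_q\Phi(p,\bar q)\Big)=0 .
$$
Now fix $q$ and coordinates near $q$. The covector $\deb_q\log\det\gamma(p,\bar q)$ does not depend on the basis chosen in $T_p$, and it is a holomorphic function of $T_p\in\mathcal U_q$. The set $\{p\in V:T_p\in\mathcal U_q\}$ contains $q$ and its complement is analytic, so it is connected. Hence, on this set,
$$
\deb_q\big(Z_p\Phi\big)=-\deb_q\big(\log\det\gamma+\lambda\Phi+\bar Z_q\Phi\big)+\kappa ,
$$
with $\kappa$ independent of $p$. The right hand side is a holomorphic function of $T_p\in\mathcal U_q$.
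\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $n=\dim M$.

\smallskip
{\em Step 1: the maximal continuation.}
Let $\mathcal G$ be the set of germs, at points of $S$, of pairs $(Y,Z)$, where $Y$ is a locally closed $n$-dimensional complex submanifold of $S$ and $Z$ is a holomorphic vector field on $Y$. Each pair defines an injection $Y\to\mathcal G$, and we take these injections as charts. By the identity theorem $\mathcal G$ is Hausdorff. The map $\pi:\mathcal G\to S$ sending a germ to its base point is a holomorphic immersion, and $\mathcal G$ carries a tautological holomorphic vector field, still denoted by $Z$.

The given immersion and vector field define a local biholomorphism $\iota:M\to\mathcal G$ with $\pi\circ\iota=\varphi$. Let $\hat M$ be the connected component of $\mathcal G$ containing $\iota(M)$, and put $\hat g=\pi^*g_S$. Being a connected Riemannian manifold, $\hat M$ is second countable. Since $\hat g$ is real analytic, equation (E) or (S) holds on all of $\hat M$. It remains to show that every Cauchy sequence $(p_k)$ in $\hat M$ has a convergent subsequence.

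\smallskip
{\em Step 2: the vector field.}
As $S$ is complete, $\pi(p_k)$ converges to a point $x_\infty$. Passing to a subsequence, the planes $T_{p_k}$ converge to a plane $T_\infty\subset T_{x_\infty}S$. Let $B$ be a coordinate ball centred at $x_\infty$ on which a potential $\Phi$ is polarized. Far enough in the sequence, any two terms are joined by a path so short that its image lies in $B$. So we may assume that all the $p_k$ lie in one connected component $V$ of $\pi^{-1}(B)\subset\hat M$.

The form $\de\deb\Phi(x_\infty,\bar x_\infty)$ is positive definite on $T_\infty$. By continuity, we can fix $q=p_{k_0}$ with $k_0$ so large that $T_\infty\in\mathcal U_q$. Then $T_{p_k}\in\mathcal U_q$ for all large $k$. By Lemma \ref{lemfield}, near each of these points $Z$ is given by one and the same holomorphic map $\Xi$, defined near $T_\infty$.

If $n=N$, then $\Xi$ is a vector field near $x_\infty$, and $p_k$ converges to its germ at $x_\infty$. From now on let $n<N$.

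\smallskip
{\em Step 3: a uniform radius.}
Choose the coordinates $(z,\zeta)$ so that $x_\infty=0$ and $T_\infty=\{\zeta=0\}$. For large $k$ the germ $p_k$ is the graph of a germ $f_k$ at a point $z_k$, and $j^1f_k(z_k)\to0$. Let $\Xi\Phi$ be the derivative of $\Phi$ along the vector $\Xi$. It is a real analytic function near $0\in J^1$, and it is holomorphic in $P$.

In case (S), put $l=1$ and
$$
\Theta=\Lambda+\lambda\Phi+2\re(\Xi\Phi).
$$
Equation (S) says that $\Theta\circ j^1f_k$ is pluriharmonic. The Levi form of $\Theta$ in $P$ equals that of $\Lambda$, which is positive definite by Lemma \ref{lemlevi}.

In case (E), put $l=2$ and
$$
\Theta=-\Sigma+\re(\Xi\Phi).
$$
By Lemma \ref{lemfield}, $\Theta\circ j^2f_k=-\re(\Upsilon\circ j^1f_k)$ is pluriharmonic and the numbers $s(p_k)$ are bounded. By Lemma \ref{lemlevi} the jets $j^2f_k(z_k)$ are then bounded, so we may assume that they converge. By the same lemma the Levi form of $\Theta$ in $Q$ is positive definite.

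In both cases the jets $j^lf_k(z_k)$ converge to a point near which $\Theta$ is real analytic, with positive definite Levi form in the top order variables. So for large $k$ Lemma \ref{lemradius} applies with constants $r,C,c$ independent of $k$, and $r$ may be taken as small as we wish. We obtain $r'>0$ such that each $f_k$ extends to $\{|z-z_k|<r'\}$, with $1$-jet in a fixed compact subset of $\mathcal U_q$. The vector field extends to the graph as $\Xi\circ j^1f_k$.

\smallskip
{\em Step 4: conclusion.}
By the definition of $\mathcal G$, Step 3 gives open embeddings of the balls $\{|z-z_k|<r'\}$ into $\hat M$, sending $z_k$ to $p_k$. On these balls $\hat g\ge c'|dz|^2$, with $c'>0$ independent of $k$. A path starting at $p_k$ which leaves the compact image of $\{|z-z_k|\le r'/2\}$ thus has length at least $\sqrt{c'}\,r'/2$. Since $(p_k)$ is Cauchy, one of these compact sets contains all but finitely many terms of the sequence. Hence the sequence converges, and $\hat M$ is complete.
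\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The manifold $\hat M$ is complete and satisfies $\rho=\lambda\omega$ with $\lambda>0$. By Myers' theorem it is compact, hence Fano. It contains rational curves \cite{Mori}, and the immersion $\pi$ does not contract them. If $[\omega_S]/2\pi$ is integral, then $c_1(\hat M)=\lambda c_1(L)$ for an ample line bundle $L$. So $\lambda$ is rational, and $\lambda\le n+1$ by the theorem of Kobayashi and Ochiai \cite{KO}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Apply Theorem \ref{main1} and replace $\hat M$ by its universal cover. The $1$-form dual to $X$ is closed by analyticity, so $(\hat g,X)$ is a complete gradient Ricci soliton. The rest of the argument is standard (compare \cite[Lemma 4.1]{Gan}). The field of a complete gradient Ricci soliton is complete, by a theorem of Zhang \cite{Zh}. Since $X$ is a real holomorphic gradient, $JX$ is a Killing field, so it is complete too, and $[X,JX]=0$. The two flows define a holomorphic action of $\C$ on $\hat M$. The images of its orbits in $S$ are constant by hypothesis. As $\pi$ is an immersion, $X=0$ and $g$ is KE. Corollary \ref{cor1} excludes $\lambda>0$.

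If $S$ is a bounded domain, the components of $\pi$ are bounded harmonic functions on $\hat M$, not all constant. On a complete manifold with nonnegative Ricci curvature bounded harmonic functions are constant \cite{Yau1}. Hence $\lambda<0$.
\end{proof}

To deal with relatives we consider on $S_1\times S_2$ the form $\sigma=\omega_{S_1}-\omega_{S_2}$. Locally $\sigma=i\de\deb\Theta$, where $\Theta=\Phi_1-\Phi_2$ is a difference of \K\ potentials. If $\sigma$ vanishes on a complex submanifold, then the two projections pull back the metrics to the same tensor. This tensor is half the metric induced by the product, so it is positive definite. Thus $S_1$ and $S_2$ are relatives if and only if $\sigma$ vanishes on some complex submanifold of positive dimension. By Lemma \ref{lemnull}(i), $\sigma$ vanishes on the regular part of every analytic null set for $\Theta$.

\begin{proof}[Proof of Theorem \ref{main2}]
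Let $n\ge1$ be the largest dimension of a locally closed complex submanifold of $S_1\times S_2$ on which $\sigma$ vanishes, and let $Y$ be one of that dimension. Let $\mathcal W$ be the set of all irreducible $n$-dimensional germs of analytic subsets of $S_1\times S_2$. The points of the normalization of an analytic set are its irreducible local branches. So the normalizations of the locally closed analytic sets of pure dimension $n$ serve as charts, and they make $\mathcal W$ a normal complex space, Hausdorff by the identity theorem. The base point map $\pi=(\pi_1,\pi_2)$ is holomorphic with discrete fibres. Let $W$ be the connected component of $\mathcal W$ containing $Y$. Its regular part is connected, so $\pi^*\sigma=0$ there by analyticity.

Let $B\subset S_1\times S_2$ be a coordinate ball on which $\Theta$ is polarized, and let $V$ be a connected component of $\pi^{-1}(B)\subset W$. We claim that $\pi:V\to B$ is a finite map. The regular part of $V$ is connected and dense, so $A=\pi(V)$ is null by Lemma \ref{lemnull}(i). Its hull $\tilde A$ is null by Lemma \ref{lemnull}(ii), and so $\dim\tilde A\le n$ by the choice of $n$. Each point of $V$ is therefore a local branch of $\tilde A$. Hence $V$ is an open subset of the normalization $V'$ of an irreducible component of $\tilde A$. But $V'$ is a connected subset of $\mathcal W$ lying over $B$, so $V=V'$. This proves the claim.

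Finally, consider a path $[0,1)\to W$ whose image has finite length. The image converges in $S_1\times S_2$, by completeness. Choose $B$ around the limit point; the path eventually stays in one component $V$. By the claim, its set of accumulation points is a nonempty connected subset of a finite fibre, and the path converges.
\end{proof}

For Theorem \ref{main3} we need the convergence of $S$ to $S_\infty$ at the level of polarized potentials.

\begin{lem}\label{lemlimit}
Let $S$ and $S_\infty$ be as in Theorem \ref{main3}, and let $x_k\in S$ leave every compact set. After passing to a subsequence, there are a ball $B\subset\C^N$ centred at $0$, local biholomorphisms $\psi_k:B\to S$ with $\psi_k(0)=x_k$, and potentials $\Phi_k$ of $\psi_k^*g_S$, polarized on $B$, which converge uniformly on $B\times B$. The limit $\Phi_\infty$ is a potential of a metric locally holomorphically isometric to $S_\infty$.
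\end{lem}

\begin{proof}
We first obtain potentials $\Phi_k$ which converge in $C^\infty$ on a fixed ball and solve
\begin{equation}\label{eqMA}
\det\big(\de_j\de_{\bar l}\Phi\big)=e^{\mu\Phi},
\end{equation}
with $\mu=N+1$ in case (a) and $\mu=0$ in case (b).

In case (a), the squeezing function of $S$ tends to $1$ at the boundary \cite{DGZ}. This means that there are injective holomorphic maps $F_k$ from $S$ to the unit ball $\mathbb B$, with $F_k(x_k)=0$, $F_k(S)\supset r_k\mathbb B$ and $r_k\to1$. Put $\psi_k=F_k^{-1}$, $g_k=\psi_k^*g_S$ and $\Phi_k=\frac1{N+1}\log\det g_k$. Then $\Phi_k$ is a potential of $g_k$ and solves \eqref{eqMA}. The volume form of the complete KE metric decreases when the domain grows \cite{MY}. Therefore, on $r_k\mathbb B$,
$$
-\log(1-|x|^2)\le\Phi_k(x)\le-\log(r_k^2-|x|^2)+\tfrac2{N+1}\log r_k .
$$
Yau's Schwarz lemma \cite{Yau2}, applied to the inclusion $F_k(S)\subset\mathbb B$, bounds $g_k$ from below by a fixed multiple of the hyperbolic metric. Together with the bound on $\det g_k$, this makes the $g_k$ uniformly equivalent to the Euclidean metric on compact subsets of $\mathbb B$. By the interior $C^{2,\alpha}$ estimate \cite{Wang} and the Schauder estimates, $\Phi_k\to-\log(1-|x|^2)$ in $C^\infty_{\rm loc}$.

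In case (b) the curvature is bounded, and so are all its covariant derivatives, since the metric is Ricci-flat. Hence $S$ has quasi-bounded geometry \cite[Theorem 9]{WY}. That is, there are local biholomorphisms $\psi_k$ from a fixed ball, with $\psi_k(0)=x_k$, such that the metrics $g_k=\psi_k^*g_S$ are uniformly equivalent to the Euclidean metric and uniformly bounded in every $C^m$ norm. A subsequence converges smoothly, and the limit is flat by the curvature hypothesis. On a smaller ball we can choose smoothly convergent potentials $\Phi_k$. As $\log\det g_k$ is pluriharmonic, $\det g_k=|h_k|^2$, with $h_k$ holomorphic and converging to a nowhere vanishing function. Replace the first coordinate $x^1$ by $\int_0^{x^1}h_k\,dx^1$. On a fixed smaller ball this gives coordinates in which \eqref{eqMA} holds with $\mu=0$, and the potentials still converge smoothly.

We pass to polarizations by a parameter trick, as in \cite{Ang}. Let $B'$ be a closed ball centred at $0$ on which $\Phi_k\to\Phi_\infty$ smoothly. Let $\chi$ be a smooth function supported in the interior of $B'$, with $\chi(0)=1$. For small $e\in\R^{2N}$ put $\tau_e(x)=x+\chi(x)e$. A function $\Phi$ solves \eqref{eqMA} if and only if $v=\Phi\circ\tau_e$ solves an equation $\mathcal F(e,v)=0$ whose coefficients are smooth in $x$ and rational in $e$. Thus $\mathcal F$ extends to a holomorphic map from a neighbourhood of $(0,\Phi_\infty)$ in $\C^{2N}\times C^{2,\alpha}(B',\C)$ to $C^\alpha(B',\C)$.

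The derivative of $\mathcal F$ in $v$ at $(0,\Phi_\infty)$ is $e^{\mu\Phi_\infty}(g_\infty^{j\bar l}\de_j\de_{\bar l}-\mu)$. The Dirichlet problem for this operator is uniquely solvable, because $\mu\ge0$. By the holomorphic implicit function theorem, the problem
$$
\mathcal F(e,v)=0,\qquad v|_{\de B'}=\beta
$$
has a locally unique solution $v(e,\beta)$, holomorphic in $(e,\beta)$ near $(0,\Phi_\infty|_{\de B'})$. By uniqueness, for large $k$ and for $k=\infty$,
$$
\Phi_k(e)=v\big(e,\Phi_k|_{\de B'}\big)(0)\qquad\text{for all small real }e .
$$
The right hand sides are holomorphic in $e$, and converge uniformly, on a fixed neighbourhood of $0$ in $\C^{2N}=\R^{2N}\otimes\C$. They are the required polarizations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
In both cases $S$ is KE, hence real analytic, and it carries a smooth strictly plurisubharmonic function $\nu$.

(i) Let $S'$ be homogeneous and relative to $S$. Fix $o\in S'$ and a potential $\Phi'$ polarized near $o$, and put $\sigma=\omega_S-\omega_{S'}$. Let $\mathcal K\subset S$ be the union of the projections of all the irreducible, locally closed analytic sets $A\subset S\times S'$ of positive dimension on whose regular part $\sigma$ vanishes. Then $\mathcal K\neq\emptyset$. By the homogeneity of $S'$ and Lemma \ref{lemnull}(i), (ii), a point $x$ belongs to $\mathcal K$ if and only if $(x,o)$ is a nonisolated point of a null set for a local potential $\Phi-\Phi'$ of $\sigma$. Lemma \ref{lemnull}(iii), applied to translates of $\Phi$ in a chart, shows that $\mathcal K$ is closed.

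The set $\mathcal K$ is not compact. Otherwise $\nu$ would attain its maximum over $\mathcal K$, and by the maximum principle its pull-back to one of the sets $A$ would be constant. This is impossible, since the regular part of $A$ is immersed in $S$.

So there are $x_k\in\mathcal K$ leaving every compact set. Take $\Phi_k\to\Phi_\infty$ as in Lemma \ref{lemlimit}. For each $k$, the point $(0,o)$ is a nonisolated point of a null set for $\Phi_k-\Phi'$. By Lemma \ref{lemnull}(iii) it is a nonisolated point of an analytic null set for $\Phi_\infty-\Phi'$. The regular part of this set contains a common submanifold of $S_\infty$ and $S'$ of positive dimension.

(ii) Let $\lambda$ be the Einstein constant. There is nothing to prove if $n=N$, so let $n<N$. Let $\pi:\hat M\to S$ be the complete KE manifold given by Theorem \ref{main1}. If $\pi(\hat M)$ were relatively compact, then $\nu\circ\pi$ would be bounded, with Laplacian bounded below by a positive constant. This is excluded by the Omori--Yau maximum principle \cite{Yau1}, as $\hat M$ is complete with Ricci curvature bounded below. Hence there are $p_k\in\hat M$ such that $x_k=\pi(p_k)$ leaves every compact set.

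Apply Lemma \ref{lemlimit} and pull back by $\psi_k$ the germ of $\hat M$ at $p_k$. After passing to a subsequence and making a linear change of coordinates, these germs are graphs of maps $f_k$ with $j^1f_k(0)\to0$. Let $\Lambda_k$ be the function $\Lambda$ associated with $\Phi_k$, and put $\Theta_k=\Lambda_k+\lambda\Phi_k$. Each $\Theta_k\circ j^1f_k$ is pluriharmonic. The polarizations of the $\Theta_k$ converge uniformly near $0\in J^1$ to that of $\Theta_\infty=\Lambda_\infty+\lambda\Phi_\infty$. So, by Lemma \ref{lemlevi}, Lemma \ref{lemradius} applies for large $k$ with constants independent of $k$.

Thus the $f_k$ extend to a fixed ball, with uniformly bounded $1$-jets. By Montel's theorem a subsequence converges to a map $f$, and $\Theta_\infty\circ j^1f$ is pluriharmonic. The graph of $f$ is therefore a germ of KE submanifold of $S_\infty$ with Einstein constant $\lambda$. By Umehara's theorem \cite{Um} it is totally geodesic. Hence $\lambda=-(n+1)$ in case (a) and $\lambda=0$ in case (b).
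\end{proof}

\end{document}
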